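# Sharp Minimax Optimality of the NPMLE on Unlabeled Histograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the multiset of probabilities of a distribution on $k$ categories from $n$ observations. Ma and Yang analyzed the Poisson nonparametric maximum likelihood estimator (NPMLE) for this problem under a separation condition. We remove that condition and the logarithmic losses. For all $n\ge1$ and $k\ge2$, the worst-case risk of the NPMLE in sorted $\ell_1$ distance is of order
$$1\wedge\sqrt{\frac{k}{n\log(e+k^3/n)}},$$
and no estimator does better by more than a constant factor. This determines the minimax rate throughout the phase transition at $k\asymp n^{1/3}$. The same estimator adapts to the support size, and its plug-in attains the minimax rate for Shannon entropy without localization. The upper bound follows from a deterministic stability inequality for the NPMLE.

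## 1 Introduction

Many questions about categorical data, such as how diverse a population is or how much of it remains unseen, depend on the category probabilities only through their multiset. Ma and Yang [MY25] proposed to estimate this multiset by fitting a Poisson mixture to the frequency counts by maximum likelihood. The program is convex and has no tuning parameter. Their guarantee requires the probabilities to form well-separated clusters, and they leave the general case open. This paper settles the general case.

### 1.1 Model and methodology

Let $n\ge1$ and $k\ge2$ be integers, and let $P=(p_1,\dots,p_k)$ lie in the simplex $\Delta_{k-1}$, with zero entries allowed. We observe counts $N=(N_1,\dots,N_k)$ under one of two schemes:

- *Poisson sampling:* the $N_i\sim\mathrm{Poi}(np_i)$ are independent.
- *Multinomial sampling:* $N\sim\mathrm{Multi}(n,P)$.

All results hold under both. The target is the histogram distribution $\pi_P=\frac1k\sum_i\delta_{p_i}$. The loss is $kW_1$, where $W_1$ is the 1-Wasserstein distance. Note that $kW_1(\pi_P,\pi_Q)$ is the $\ell_1$ distance between the sorted versions of $P$ and $Q$.

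Write $\mathrm{poi}(x,\theta)=e^{-\theta}\theta^x/x!$ and $f_\mu(x)=\int \mathrm{poi}(x,\theta)\,d\mu(\theta)$. The NPMLE [KW56] is
$$\hat\mu\in\operatorname*{argmax}_{\mu\in\mathcal P([0,n])}\ \sum_{i=1}^k\log f_\mu(N_i).\tag{1}$$
Its image $\hat\pi$ under $\theta\mapsto\theta/n$ is the estimator of [MY25].

### 1.2 NPMLE under the P-model

The main theorem of [MY25, Section 3.2] assumes that $n\gtrsim k/\log k$ and that the $p_i$ lie in $L_0$ well-separated clusters. A cluster centered at $q$ has half-width of order $\sqrt{q\log n/n}+\log n/n$. The conclusion is
$$k\,\mathbb EW_1(\hat\pi,\pi_P)\lesssim\sqrt{\frac kn}\cdot\frac{\sqrt{\log n}}{\ell},\qquad \ell=1\vee\log\frac{k/\log^3n}{L_0\wedge n^{1/3}}.\tag{2}$$
For small alphabets, (2) is worse than the guarantee for the empirical histogram by a factor $\sqrt{\log n}$.

We prove that, for all $n$ and $k$ and with no condition on $P$, both the worst-case risk of $\hat\pi$ and the minimax risk are of order
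$$r(n,k)\triangleq1\wedge\sqrt{\frac{k}{n\log(e+k^3/n)}}.$$
We also give a distribution-dependent bound. On the clustered distributions above, it replaces the factor $\sqrt{\log n}/\ell$ in (2) by $1/\sqrt\ell$.

### 1.3 Applications to functional estimation

For the entropy $H(P)=\sum_ip_i\log(1/p_i)$, [MY25, Section 3.3] splits the sample, fits an NPMLE to the small counts, and applies a bias correction to the large ones. We show that the plain plug-in of $\hat\pi$ already has risk $O\big(\frac{k}{n\log k}+\frac{\log k}{\sqrt n}\big)$, which is the minimax rate.

Section 2 develops the required properties of the NPMLE, Section 3 states the guarantees, and Section 4 discusses their scope. Proofs are in the appendices.

### 1.4 Related work

**Sorted distribution estimation.** Following the linear programming approach of [VV17], Han, Jiao and Weissman [HJW18] introduced local moment matching. For $n\gtrsim k/\log k$, they showed that the minimax risk is of order
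$$\sqrt{k/(n\log n)}+\tilde\Theta\big(\sqrt{k/n}\wedge n^{-1/3}\big),$$
where $\tilde\Theta$ hides factors $n^{\pm\epsilon}$. Han and Shiragur [HS21] proved that profile maximum likelihood [OSVZ04, ADOS17] is optimal at accuracies above $n^{-1/3+\epsilon}$. These results do not determine the order of the risk when $k=n^{1/3+o(1)}$.

**Functional estimation.** The minimax rate for entropy is due to [JVHW15, WY16]. The plug-in estimators of [HJW18, HS21] are proved optimal at accuracies above $n^{-1/3+\epsilon}$. Han [Han21] showed, under a mild condition, that no plug-in rule is optimal for all Lipschitz functionals at accuracies below $n^{-1/3-\epsilon}$. This does not exclude optimality for a particular functional.

**Nonparametric maximum likelihood.** Wasserstein rates for binomial and Poisson NPMLEs appear in [VKVK19, MKVSH24]. The Poisson NPMLE is used in [HNSW25] to estimate the labeled distribution, with optimal regret up to logarithmic factors. Recent work treats sharp Hellinger rates for Gaussian mixtures [HM26] and adaptation to finitely supported mixing distributions [ZV26].

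Our proofs use several existing ideas:

- the gradient conditions and self-consistency of the NPMLE [Lai78, Lin83], whose posterior coupling also appears in [RW18];
- van de Geer's likelihood inequality for convex classes [vdG96];
- band-limited smoothing for Wasserstein deconvolution [Ngu13, RS23];
- Grassberger's digamma estimator [Gra03];
- lower bounds from moment-matching priors on unnormalized vectors [WY16, HJW18].

### 1.5 Notation

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants. $\mathcal P(I)$ is the set of probability measures on $I$. Mass functions on $\mathbb Z_+=\{0,1,\dots\}$ are identified with measures, and $\|\cdot\|_1$ denotes the total variation norm of a measure. Set
$$\pi_N=\frac1k\sum_i\delta_{N_i},\quad \mu_P=\frac1k\sum_i\delta_{np_i},\quad \hat f=f_{\hat\mu},\quad \sigma_T(\theta)=\theta\wedge\frac{\sqrt\theta}T,\quad\sigma=\sigma_1.$$
For a finite measure $\rho$, let $w\rho$ be the measure with density $w$ with respect to $\rho$. Let $\rho^x(d\theta)=\mathrm{poi}(x,\theta)\rho(d\theta)/f_\rho(x)$ be the posterior given $x$. Put $\chi(u,v)=\sum_x\frac{(u(x)-v(x))^2}{u(x)+v(x)}$, with $0/0=0$.

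We write $\mathbb E,\mathbb P$ for the randomness of the sample. We write $\mathsf E,\mathsf P$ for auxiliary random variables defined with the counts held fixed.

## 2 The Poisson regime

### 2.1 Basic properties of the Poisson NPMLE

In this subsection the counts are arbitrary nonnegative integers. Fix any $\mu\in\mathcal P([0,n])$, and define
$$\beta=\frac1k\sum_i(N_i-n)_+,\qquad \omega=W_1(\pi_N,f_\mu)+\beta,\qquad S=\int\sigma\,d\mu.\tag{3}$$
Thus $\omega$ measures how far the counts are from the mixture $f_\mu$. The term $\beta$ accounts for the constraint $\theta\le n$ in (1).

**Optimality conditions.** Differentiating the likelihood at $\hat\mu$ toward $\delta_t$ gives
$$\Phi(t)\triangleq\sum_x\pi_N(x)\frac{\mathrm{poi}(x,t)}{\hat f(x)}\le1,\qquad t\in[0,n].\tag{4}$$
Since $\int\Phi\,d\hat\mu=1$, equality holds on the support of $\hat\mu$.

We link $\mu$ to $\hat\mu$ by a Markov chain $\theta\to Y\to X\to\hat\theta$:

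- $\theta\sim\mu$, and $Y\sim\mathrm{Poi}(\theta)$ given $\theta$;
- $(Y,X)$ is the quantile coupling of $f_\mu$ and $\pi_N$, so that $\mathsf E|X-Y|=W_1(\pi_N,f_\mu)$;
- $\hat\theta\sim\hat\mu^X$ given $X$.

**Proposition 1.** *We have $\hat\theta\sim\hat\mu$, and:*

*(a) on $\{\hat\theta<n\}$, $\mathsf E[X\mid\hat\theta]=\hat\theta$ and $\mathsf E[(X-\hat\theta)^2\mid\hat\theta]\le\hat\theta$;*

*(b) $\mathsf E[|X-\hat\theta|\mathbf 1\{\hat\theta=n\}]\le2\beta$ and $\mathsf E\hat\theta\le\mathsf EX$.*

Away from the boundary, the counts are therefore a mean-preserving spread of $\hat\mu$ with at most the Poisson variance. This controls long-range transport and takes the place of the separation condition.

**Statistical properties.** Short-range errors are controlled by a weighted likelihood inequality. For $L\ge2$, let $\mathcal E_L=\{|X-Y|>\sqrt Y/L\}$.

**Proposition 2.** *For every positive continuous function $w$ and every $L\ge2$,*
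$$\chi(f_{w\hat\mu},f_{w\mu})\lesssim\mathsf E|w(\hat\theta)-w(\theta)|+\mathsf E[w(\theta)\mathbf 1_{\mathcal E_L}]+\frac1L\int w\Big(1\wedge\frac\sigma L\Big)d(\mu+\hat\mu).$$

Combining the two propositions bounds the error of the fitted mixture.

**Proposition 3.** *For every $A\ge2$, $\;W_1(\hat f,f_\mu)\lesssim S/A+A^7\omega$.*

### 2.2 Poisson deconvolution

The next inequality passes from mixtures to mixing distributions. It does not depend on the length of the support, and its bias term involves only one of the two measures.

**Proposition 4.** *For compactly supported $\mu,\nu\in\mathcal P([0,\infty))$ and $T\ge1$,*
$$W_1(\mu,\nu)\lesssim\int\sigma_T\,d\mu+e^{T^2}W_1(f_\mu,f_\nu).$$

The proof writes $\theta=|z|^2$ with $z\in\mathbb R^2$, which reduces the problem to Gaussian deconvolution in the plane.

### 2.3 Fluctuation of the counts

Let $K=K_n(P)$ be the number of distinct values of $\lceil\sqrt{np_i}\rceil$ among the positive $p_i$. It counts the occupied cells of width about one Poisson standard deviation. Take $\mu=\mu_P$ above, and put $\omega'=\mathsf E|\sqrt X-\sqrt Y|$.

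**Proposition 5.** *We have $K\le3n^{1/3}$. Under either sampling scheme,*
$$k\,\mathbb E\omega\lesssim\sqrt{nK},\qquad\mathbb E\omega'\lesssim\sqrt{K/k}.$$
*For $0\le u\le n$, we have $k\omega\lesssim\sqrt{n(K+u)}$ with probability at least $1-3e^{-u}$.*

## 3 Theoretical guarantees of the Poisson NPMLE

### 3.1 Deterministic stability

**Theorem 1.** *For arbitrary counts, every $\mu\in\mathcal P([0,n])$ and every $T\ge1$,*
$$W_1(\hat\mu,\mu)\lesssim\int\sigma_T\,d\mu+e^{9T^2}\omega,$$
*where $\omega$ is defined in (3).*

The parameter $T$ belongs to the analysis only. The estimator satisfies all of these bounds at once.

### 3.2 Non-asymptotic rate of convergence

**Theorem 2.** *For every $P\in\Delta_{k-1}$ and $T\ge1$,*
$$k\,\mathbb EW_1(\hat\pi,\pi_P)\lesssim\sum_{i=1}^k\Big(p_i\wedge\frac1T\sqrt{\frac{p_i}n}\Big)+e^{9T^2}\sqrt{\frac Kn}.\tag{5}$$
*For $0\le u\le n$, the loss $kW_1(\hat\pi,\pi_P)$ obeys the same bound with $K+u$ in place of $K$, with probability at least $1-3e^{-u}$. If $P$ has at most $s$ positive entries, then*
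$$k\,\mathbb EW_1(\hat\pi,\pi_P)\lesssim1\wedge\sqrt{\frac{s}{n\log(e+s/K)}}.\tag{6}$$

These bounds do not depend on the number of zero entries. Hence the observed counts may be padded with zeros to any length exceeding the support size.

Theorem 2 implies (2). Each cluster in [MY25] meets $O(\sqrt{\log n})$ cells, so $K\lesssim(L_0\sqrt{\log n})\wedge n^{1/3}$, and (6) gives $\sqrt{k/(n\ell)}$. This improves (2) by the factor $\sqrt{\log n/\ell}$, which is $\gtrsim1$ in the range where (2) is stated.

Our main result is the following.

**Theorem 3.** *For all $n\ge1$ and $k\ge2$, under either sampling scheme,*
$$\sup_{P\in\Delta_{k-1}}\mathbb EW_1(\hat\pi,\pi_P)\ \asymp\ \inf_{\tilde\pi}\sup_{P\in\Delta_{k-1}}\mathbb EW_1(\tilde\pi,\pi_P)\ \asymp\ \frac1k\wedge\frac1{\sqrt{kn\log(e+k^3/n)}},$$
*where the infimum is over all estimators with values in $\mathcal P([0,1])$.*

In terms of the loss $kW_1$, there are four regimes.

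- *Small alphabets.* For $k\lesssim n^{1/3}$, the rate is $\sqrt{k/n}$.
- *Transition.* For larger $k=n^{1/3+o(1)}$, the rate is $\sqrt{k/(n\log(e+k/n^{1/3}))}$. For example, $k\asymp n^{1/3}\log n$ gives $\sqrt{k/(n\log\log n)}$. The sorted empirical distribution is covered by the bound $\sqrt{k/n}$, and the theorem shows that this bound can be beaten exactly when $k/n^{1/3}\to\infty$.
- *Large alphabets.* For $n^{1/3+\epsilon}\le k\lesssim n\log n$ with fixed $\epsilon>0$, the rate is $\sqrt{k/(n\log n)}$, as in [HJW18].
- *Trivial regime.* For $k\gtrsim n\log n$, the rate is constant.

**Remark.** If a vector estimate is wanted, let $\hat q_i$ be the $(i-\frac12)/k$ quantile of $\hat\pi$. By the quantile formula for $W_1$, the measure $\frac1k\sum_i\delta_{\hat q_i}$ is at least as close to $\hat\pi$ as $\pi_P$ is, so the loss at most doubles. Thus $r(n,k)$ is also the minimax rate for the sorted vector in $\ell_1$.

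### 3.3 Entropy estimation without localization

Let $\hat H=k\int p\log(1/p)\,d\hat\pi(p)$.

**Theorem 4.** *For all $n\ge1$, $k\ge2$ and $P\in\Delta_{k-1}$, under either sampling scheme,*
$$\mathbb E|\hat H-H(P)|\lesssim\frac k{n\log k}+\frac{\log k}{\sqrt n}.$$

This is the minimax rate for $n\gtrsim k/\log k$ [JVHW15, WY16]. When $k\le\sqrt n$, Proposition 1 shows that $\hat H$ is within $O(k/n+n^{-1/2})$ of the empirical entropy in mean. When $k>\sqrt n$, we show that the law of $X$ given $\hat\theta$ is on average close to $\mathrm{Poi}(\hat\theta)$. The NPMLE then performs the bias correction implicitly.

## 4 Discussion

Theorem 3 determines the risk up to universal constants, which we have not optimized. Our results concern the exact maximizer (1). Grid approximations would require approximate forms of Propositions 1 and 2. The power sums and the support size, which [MY25] estimates with localized estimators, are not treated here.

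## A Preliminaries

### A.1 Poisson moments and posteriors

**Lemma 1.** *If $Z$ takes values in $\mathbb Z_+$ and has mean $t$ and variance at most $t$, then*
$$\mathsf E|Z-t|\le2\sigma(t),\qquad\sigma(t)/\sqrt2\le\mathsf E\sqrt Z\le\sigma(t).$$

*Proof.* We have $\mathsf E|Z-t|\le2t\wedge\sqrt t$ and $\mathsf E\sqrt Z\le t\wedge\sqrt t$. Hölder's inequality gives $t^3\le(\mathsf E\sqrt Z)^2\,\mathsf EZ^2\le(\mathsf E\sqrt Z)^2(t+t^2)$. ∎

**Lemma 2.** *Let $\rho$ be a finite measure on $[0,\infty)$ and let $L\ge2$. For $y$ with $f_\rho(y)>0$, put*
$$\mathrm{osc}_\rho(y)=\max\{\|\rho^x-\rho^y\|_1:\ |x-y|\le\sqrt y/L\}.$$
*Then*
$$\sum_yf_\rho(y)\,\mathrm{osc}_\rho(y)\lesssim\frac1L\int\Big(1\wedge\frac\sigma L\Big)d\rho.$$

*Proof.* By the triangle inequality,
$$f_\rho(y)\|\rho^x-\rho^y\|_1\le|f_\rho(x)-f_\rho(y)|+\int|\mathrm{poi}(x,t)-\mathrm{poi}(y,t)|\,d\rho\le2\int|\mathrm{poi}(x,t)-\mathrm{poi}(y,t)|\,d\rho.$$
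Only $y\ge L^2$ contribute to the sum. For these, bound the last integrand by the sum of
$$e_j(t)=|\mathrm{poi}(j,t)-\mathrm{poi}(j-1,t)|$$
over $|j-y|\le\sqrt y/L$. Such $j$ satisfy $j\ge3y/4\ge3L^2/4$, and each $j$ occurs for at most $4\sqrt j/L$ values of $y$. Therefore
$$\sum_yf_\rho(y)\,\mathrm{osc}_\rho(y)\le\frac8L\int\sum_{j\ge3L^2/4}\sqrt j\,e_j(t)\,d\rho(t).$$

The inner sum vanishes at $t=0$. For $t>0$, let $Z\sim\mathrm{Poi}(t)$. Since $e_j=\mathrm{poi}(j,t)|j-t|/t$, Cauchy–Schwarz bounds the inner sum by $1$. Since $\sqrt j\le2j/L$ and $je_j=\mathrm{poi}(j-1,t)|j-t|$, it is also at most
$$\frac2L\,\mathsf E\big[|Z+1-t|\,\mathbf 1\{Z\ge1\}\big]\le\frac{6\sigma(t)}L.\qquad∎$$

### A.2 Poisson mixtures and Gaussian convolution

Normalize Lebesgue measure on $\mathbb R^2$ so that the unit disc has area one. Then $\int V(|z|^2)\,dz=\int_0^\infty V(t)\,dt$. The function $\gamma(z)=e^{-|z|^2}$ is a probability density with Fourier transform $\mathcal F\gamma(\xi)=e^{-|\xi|^2/4}$.

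**Lemma 3.** *If $U(z)=V(|z|^2)$ is bounded, then*
$$(U*\gamma)(z)=\sum_x\mathrm{poi}(x,|z|^2)\int_0^\infty\mathrm{poi}(x,t)V(t)\,dt.$$

*Proof.* By the power series of the Bessel function $I_0$, the average of $e^{-|z-y|^2}$ over the circle $|y|^2=t$ equals
$$e^{-|z|^2-t}\sum_x\frac{(|z|^2t)^x}{(x!)^2}=\sum_x\mathrm{poi}(x,|z|^2)\,\mathrm{poi}(x,t).$$
Integrate this against $V(t)\,dt$. ∎

**Lemma 4.** *Let $g(t)=t\log(t/n)$ and $g_1(t)=t\log((1+t)/n)$. For every $T>0$ there is $c_T:\mathbb Z_+\to\mathbb R$ with $\|c_T\|_\infty\lesssim e^{T^2}$ and*
$$\sup_{t\ge0}\Big|g(t)-\sum_x\big(g_1(x)+c_T(x)\big)\mathrm{poi}(x,t)\Big|\lesssim T^{-2}.$$

*Proof.* Let $\Psi$ be the digamma function. Put $b(x)=x(\Psi(x)-\log n)$ for $x\ge1$, and $b(0)=0$. Since $\log x-1/x\le\Psi(x)\le\log x$, we have $|b-g_1|\le2$.

For $Z\sim\mathrm{Poi}(t)$,
$$\mathsf E\Psi(Z+1)=\Psi(1)+\int_0^1\frac{1-e^{-ts}}s\,ds=\log t+\int_1^\infty e^{-ts}\frac{ds}s.$$
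Hence $\mathsf Eb(Z)=g(t)+v(t)$, where $v(t)=\int_1^\infty te^{-ts}\,ds/s$.

The function $Q(z)=v(|z|^2)$ is continuous and integrable, and
$$\mathcal FQ(\xi)=\int_1^\infty s^{-3}\Big(1-\frac{|\xi|^2}{4s}\Big)e^{-|\xi|^2/(4s)}\,ds,\qquad|\mathcal FQ(\xi)|\lesssim1\wedge|\xi|^{-4}.$$
Let $U$ be the inverse Fourier transform of $\mathcal FQ(\xi)\,e^{|\xi|^2/4}\mathbf 1\{|\xi|\le T\}$. It is radial, with $\|U\|_\infty\lesssim e^{T^2}$ and $\|Q-U*\gamma\|_\infty\lesssim T^{-2}$. By Lemma 3, $(U*\gamma)(z)=\sum_xc(x)\,\mathrm{poi}(x,|z|^2)$ with $\|c\|_\infty\le\|U\|_\infty$. Take $c_T=b-g_1-c$. ∎

### A.3 Moment-matching priors

**Lemma 5.** *Let $D$ be an even integer and $M$ an integer with $1\le M\le D/4$. Let $a\ge0$ and $b>0$ satisfy $b^2\le e^{-6}D(a+b)$. Then there are $\nu_0,\nu_1\in\mathcal P([a,a+b])$ and a 1-Lipschitz function $h$, with values in $[0,b]$ and vanishing outside $(a,a+b)$, such that:*

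*(i) both $\nu_0$ and $\nu_1$ have mean at most $a+3b/(2M^2)$;*

*(ii) $\|f_{\nu_0}-f_{\nu_1}\|_1\le e^{-D}$;*

*(iii) $\int h\,d\nu_0=0$ and $\int h\,d\nu_1\ge c_0b/(MD)$, for a universal $c_0>0$.*

*Proof.* Put
$$t(\phi)=a+b\sin^2(\phi/2),\qquad J(\phi)=\Big(\frac{\sin(M\phi/2)}{\sin(\phi/2)}\Big)^4,\qquad\phi_l=\frac{\pi l}D\quad(-D<l\le D).$$
The Jackson kernel $J$ is a trigonometric polynomial of degree $2M-2$. Its average over the circle is $M(2M^2+1)/3$. Let $\nu_0$ and $\nu_1$ be the laws of $t(\phi_l)$ when $l$ is drawn with probability proportional to $J(\phi_l)$ from the even and the odd indices, respectively.

Each set of nodes consists of $D$ equally spaced points, so it averages trigonometric polynomials of degree less than $D$ exactly. Hence the moments of $\nu_0$ and $\nu_1$ up to order $D/2$ agree with those of $t(\phi)$ under the density proportional to $J$. The function $J(\phi)\sin^2(\phi/2)$ is bounded by $\sin^2(M\phi/2)/\sin^2(\phi/2)$, whose average is $M$. This gives (i).

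For (ii), let $a'=a+b$ and $\delta_j=\int(t-a')^j\,d(\nu_0-\nu_1)$, so that $|\delta_j|\le b^j$. We use Cauchy–Schwarz and the identity
$$\sum_x\frac{\mathrm{poi}(x,s)\,\mathrm{poi}(x,t)}{\mathrm{poi}(x,a')}=e^{(s-a')(t-a')/a'}.$$
They give
$$\|f_{\nu_0}-f_{\nu_1}\|_1^2\le\sum_{j>D/2}\frac{\delta_j^2}{j!\,a'^j}\le\sum_{j>D/2}\Big(\frac{eb^2}{ja'}\Big)^j\le\sum_{j>D/2}(2e^{-5})^j\le e^{-2D}.$$

For (iii), let $h$ be the distance to $\{t(\phi_l):l\text{ even}\}$ on $[a,a+b]$, and zero elsewhere. Both endpoints belong to this set. For odd $l\in(0,D)$, concavity of the sine on $[0,\pi]$ gives
$$h(t(\phi_l))=\min_\pm\,b\sin\Big(\phi_l\pm\frac\pi{2D}\Big)\sin\frac\pi{2D}\ge\frac{b\sin\phi_l}{2D}.$$
At least $D/(8M)$ odd nodes lie in $[\frac\pi{4M},\frac{3\pi}{4M}]$. At these nodes $J\gtrsim M^4$ and $\sin\phi_l\gtrsim1/M$. The total weight of the odd nodes is at most $DM^3$, and (iii) follows. ∎

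## B Proofs in Section 2

### B.1 Proof of Proposition 1

The joint law of $(X,\hat\theta)$ is $\pi_N(x)\,\mathrm{poi}(x,t)\,\hat\mu(dt)/\hat f(x)$. Its second marginal is $\Phi\hat\mu=\hat\mu$. Differentiating $\mathrm{poi}(x,t)$ in $t$ gives
$$\mathsf E[X-t\mid\hat\theta=t]=t\Phi'(t),\qquad\mathsf E[(X-t)^2-X\mid\hat\theta=t]=t^2\Phi''(t).$$
By (4), every support point in $(0,n)$ is an interior maximum of $\Phi$, so $\Phi'=0$ and $\Phi''\le0$ there. On $\{\hat\theta=0\}$ we have $X=0$. This proves (a).

If $n$ is a support point, then $\Phi'(n)\ge0$. Hence
$$\mathsf E[(n-X)_+\mathbf 1\{\hat\theta=n\}]\le\mathsf E[(X-n)_+\mathbf 1\{\hat\theta=n\}]\le\beta.$$
Together with (a), this proves (b). ∎

### B.2 Proof of Proposition 2

Put $\nu=w\mu$, $\hat\nu=w\hat\mu$, $\rho=\nu+\hat\nu$ and $\psi=(f_{\hat\nu}-f_\nu)/f_\rho$. Since $\mathsf E[w(\hat\theta)\mid X]=f_{\hat\nu}(X)/\hat f(X)$, condition (4) gives
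$$\mathsf E\Big[w(\hat\theta)\frac{f_\nu(X)}{f_{\hat\nu}(X)}\Big]=\int\Phi\,d\nu\le\mathsf Ew(\theta).$$
The inequality $r\ge1+2\frac{r-1}{r+1}$ for $r\ge0$ shows that $f_\nu/f_{\hat\nu}\ge1-2\psi$. Thus
$$\mathsf Ew(\hat\theta)-\mathsf Ew(\theta)\le2\mathsf E[w(\hat\theta)\psi(X)].$$

Next, sum the identity $(f_{\hat\nu}-f_\nu)^2/f_\rho=f_{\hat\nu}-f_\nu-2f_\nu\psi$ over $x$. Using the last display and $|\psi|\le1$, we obtain
$$\begin{aligned}\chi(f_{\hat\nu},f_\nu)&=\mathsf Ew(\hat\theta)-\mathsf Ew(\theta)-2\mathsf E[w(\theta)\psi(Y)]\\&\le2\mathsf E|w(\hat\theta)-w(\theta)|+2\mathsf E\big[w(\theta)|\psi(X)-\psi(Y)|\big].\end{aligned}$$

Finally, $\psi(x)$ is the integral against $\rho^x$ of $d(\hat\nu-\nu)/d\rho$, which takes values in $[-1,1]$. Therefore
$$|\psi(X)-\psi(Y)|\le2\cdot\mathbf 1_{\mathcal E_L}+\mathrm{osc}_\rho(Y).$$
We have $\mathsf E[w(\theta)\,\mathrm{osc}_\rho(Y)]=\sum_yf_\nu(y)\,\mathrm{osc}_\rho(y)$ and $f_\nu\le f_\rho$, so Lemma 2 completes the proof. ∎

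### B.3 Proof of Proposition 3

Write $f=f_\mu$ and $\bar S=S+\omega$. Let $\hat Y\sim\mathrm{Poi}(\hat\theta)$ given $\hat\theta$.

**Step 1: first moments.** By Lemma 1, $\mathsf E\sqrt X\le\mathsf E\sqrt Y+\mathsf E|X-Y|\le\bar S$. On $\{\hat\theta<n\}$, apply Lemma 1 conditionally, using Proposition 1(a). On $\{\hat\theta=n\}$, use $\sigma(\hat\theta)\le\sqrt X+|X-\hat\theta|$ and Proposition 1(b). This gives
$$\mathsf E\sigma(\hat\theta)\le\sqrt2\,\mathsf E\sqrt X+2\beta,\qquad\mathsf E|X-\hat\theta|\le2\mathsf E\sigma(\hat\theta)+2\beta.$$
Consequently,
$$\mathsf E\sigma(\hat\theta)+\mathsf E\sqrt Y+\mathsf E\sqrt{\hat Y}+\mathsf E|Y-\theta|+\mathsf E|\hat Y-\hat\theta|+\mathsf E|\hat\theta-\theta|\lesssim\bar S.\tag{7}$$

**Step 2: a weighted $\ell_1$ bound.** We show that, for $L\ge2$,
$$\tau\triangleq\sum_x\sqrt x\,|\hat f(x)-f(x)|\lesssim\bar S/\sqrt L+L^{3/2}\omega.\tag{8}$$
Apply Proposition 2 with $w(t)=\sqrt{L^2+t}$, which is $1/(2L)$-Lipschitz. We bound the three terms in turn.

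- The first term is $O(\bar S/L)$ by (7).
- On $\mathcal E_L$ we have $|X-Y|\ge1$ and $\sqrt Y<L|X-Y|$. Hence $w(Y)\le2L|X-Y|$ there, and the second term is at most $\mathsf E|w(\theta)-w(Y)|+2L\omega\lesssim\bar S/L+L\omega$.
- Since $w\cdot(1\wedge\sigma/L)\le2\sigma$, the third term is $O(\bar S/L)$.

Thus $\chi\triangleq\chi(f_{w\hat\mu},f_{w\mu})\lesssim\bar S/L+L\omega$.

Also, $\|wf-f_{w\mu}\|_1\le\mathsf E|w(Y)-w(\theta)|\lesssim\bar S/L$, and the same holds for $\hat f$ and $f_{w\hat\mu}$. Put $v(x)=\sqrt x/w(x)\le1$. By (7),
$$\sum_xv^2(f_{w\mu}+f_{w\hat\mu})\le\sum_x\sqrt x\,(f+\hat f)+O(\bar S/L)\lesssim\bar S.$$
Cauchy–Schwarz now gives
$$\tau\le\sum_xv\,|f_{w\hat\mu}-f_{w\mu}|+O(\bar S/L)\lesssim\sqrt{\bar S\chi}+\bar S/L.$$
Since $\sqrt{\bar SL\omega}\le\bar S/\sqrt L+L^{3/2}\omega$, this proves (8).

**Step 3: smoothing a test function.** Let $b$ be 1-Lipschitz on $[0,\infty)$, and put $t_j=A^2j^2$. On $[t_j,t_{j+1}]$ define
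$$b_0(t)=b(t_j)+\big(b(t_{j+1})-b(t_j)\big)(3u^2-2u^3),\qquad u=\frac{t-t_j}{t_{j+1}-t_j}.$$
Then $b_0$ has a Lipschitz derivative. On this interval, $t_{j+1}-t_j\ge A(1\vee\sqrt t)$ and $t-t_j\le2A\sqrt t$. Hence
$$|b_0'|\le\frac32,\qquad|b_0''(t)|\le\frac6{A(1\vee\sqrt t)}\ \text{ a.e.},\qquad|b(t)-b_0(t)|\le5A\sqrt t.$$
The integral form of Taylor's remainder gives
$$|b_0(x)-b_0(t)-b_0'(t)(x-t)|\le\frac{6(x-t)^2}{A(1\vee\sqrt t)}.$$
For $x<t$, this uses that $(u-x)/(1\vee\sqrt u)$ increases in $u$. So any nonnegative $Z$ with mean $t$ and variance at most $t$ satisfies $|\mathsf Eb_0(Z)-b_0(t)|\le6\sigma(t)/A$.

Compare the expectations of $b_0$ at $\hat Y$, $\hat\theta$, $X$ and $Y$ in turn, using Proposition 1 for the middle comparison. We obtain
$$|\mathsf Eb(\hat Y)-\mathsf Eb(Y)|\le5A\tau+\frac{12}A\mathsf E\sigma(\hat\theta)+3\beta+\frac32\mathsf E|X-Y|.$$
Take the supremum over $b$, and apply (7) and (8) with $L=A^4$. ∎

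### B.4 Proof of Proposition 4

We work in the plane as in Appendix A.2. Let $u_\mu(z)=\mu((|z|^2,\infty))$, define $u_\nu$ likewise, and put $U=u_\mu-u_\nu$. Then $\|U\|_1=W_1(\mu,\nu)$.

Since $\int_0^\theta\mathrm{poi}(x,t)\,dt=\mathsf P(\mathrm{Poi}(\theta)>x)$, Lemma 3 gives
$$\|U*\gamma\|_1\le\sum_x\big|f_\mu((x,\infty))-f_\nu((x,\infty))\big|=W_1(f_\mu,f_\nu).$$

Fix a nonnegative radial Schwartz function $\kappa$ with integral one and with Fourier transform supported in the unit disc. Put $\kappa_T(z)=T^2\kappa(Tz)$. Then $\kappa_T=\gamma*\eta$, where $\mathcal F\eta(\xi)=\mathcal F\kappa(\xi/T)\,e^{|\xi|^2/4}$. By Cauchy–Schwarz and Plancherel,
$$\|\eta\|_1\lesssim\|(1+|z|^2)\eta\|_2\lesssim\|\mathcal F\eta\|_{H^2}\lesssim T^3e^{T^2/4}\lesssim e^{T^2}.$$
Hence
$$\|U*\kappa_T\|_1\lesssim e^{T^2}W_1(f_\mu,f_\nu).\tag{9}$$

The function $u_\mu$ is the $\mu$-mixture of the indicators of the discs of radius $\sqrt\theta$. Translating such an indicator by $y$ changes it by at most $2(\theta\wedge\sqrt\theta|y|)$ in $L^1$. Therefore $\|u_\mu-u_\mu*\kappa_T\|_1\lesssim\int\sigma_T\,d\mu$, and similarly for $\nu$. It follows that
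$$W_1(\mu,\nu)\lesssim\int\sigma_T\,d(\mu+\nu)+\|U*\kappa_T\|_1.\tag{10}$$

It remains to remove $\nu$ from the first term. Let $h(z)=(1+T|z|)^{-1}$. Its integral over the disc of radius $\sqrt\theta$ is $\int_0^\theta(1+T\sqrt t)^{-1}dt\asymp\sigma_T(\theta)$. The ratio $h(z-y)/h(z)$ lies between $(1+T|y|)^{-1}$ and $1+T|y|$, so $h*\kappa_T\asymp h$. Since $0\le h\le1$,
$$\int\sigma_T\,d\nu\asymp\int(u_\nu*\kappa_T)\,h\le\int(u_\mu*\kappa_T)\,h+\|U*\kappa_T\|_1\lesssim\int\sigma_T\,d\mu+\|U*\kappa_T\|_1.$$
Combine this with (9) and (10). ∎

### B.5 Proof of Proposition 5

Let $\theta_i=np_i$ and $I_j=\{i:(j-1)^2<\theta_i\le j^2\}$, and put $n_j=\sum_{i\in I_j}\theta_i$. Exactly $K$ of the sets $I_j$ are nonempty. Hence $n\ge\sum_{l<K}l^2\ge(K-1)^3/3$, which gives $K\le3n^{1/3}$.

**Poisson sampling.** For $i\in I_j$ and $x\in\mathbb Z_+$, we claim that
$$\operatorname{Var}\mathbf 1\{N_i>x\}\lesssim\frac{\theta_i}{j^2}\Big(1+\frac{|x-j^2|}j\Big)^{-4}.$$
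If $|x-j^2|\le4j$, the variance is at most $1\wedge\theta_i\le4\theta_i/j^2$. Otherwise $|x-\theta_i|\ge|x-j^2|/2$. The variance is at most $\mathbb P(|N_i-\theta_i|\ge|x-\theta_i|)$, and Markov's inequality applies with $\mathbb E(N_i-\theta_i)^4=\theta_i+3\theta_i^2\le4\theta_ij^2$.

By independence, $\xi_j(x)=\sum_{i\in I_j}\big(\mathbf 1\{N_i>x\}-\mathbb P(N_i>x)\big)$ satisfies
$$\mathbb E|\xi_j(x)|\lesssim\frac{\sqrt{n_j}}j\Big(1+\frac{|x-j^2|}j\Big)^{-2}.$$
The quantile coupling gives
$$kW_1(\pi_N,f_{\mu_P})=\sum_x\Big|\sum_j\xi_j(x)\Big|,\qquad k\omega'=\sum_x(\sqrt{x+1}-\sqrt x)\Big|\sum_j\xi_j(x)\Big|.$$
The sum over $x$ of $(1+|x-j^2|/j)^{-2}$ is $O(j)$. With the extra weight $(x+1)^{-1/2}$ it is $O(1)$, as one sees by splitting at $x=j^2/2$. Therefore
$$k\,\mathbb EW_1(\pi_N,f_{\mu_P})\lesssim\sum_j\sqrt{n_j}\le\sqrt{nK},\qquad k\,\mathbb E\omega'\lesssim\sum_j\sqrt{|I_j|}\le\sqrt{kK}.$$
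Finally, $k\beta\le(\sum_iN_i-n)_+$, whose mean is at most $\sqrt n$.

**Multinomial sampling.** Let $N$ and $N'$ count the first $n$ and the first $n'$ terms of one i.i.d. sequence from $P$, where $n'\sim\mathrm{Poi}(n)$ is independent of the sequence. Then $N$ is a multinomial sample, $N'$ is a Poisson sample, and
$$\sum_i|N_i-N_i'|=|n-n'|.\tag{11}$$
The two values of $k\omega$ differ by at most $2|n-n'|$, and $\mathbb E|n-n'|\le\sqrt n$.

The two values of $k\omega'$ differ by at most $\sum_i|\sqrt{N_i}-\sqrt{N_i'}|$. Condition on $n'$ and on the larger count vector $N^+$, whose total is $n^+\ge n$. By exchangeability, $|N_i-N_i'|$ has conditional mean $N_i^+|n-n'|/n^+$. We also have $|\sqrt{N_i}-\sqrt{N_i'}|\le|N_i-N_i'|/\sqrt{N_i^+}$ when $N_i^+>0$. So the sum has conditional mean at most
$$\sum_i\sqrt{N_i^+}\,\frac{|n-n'|}{n^+}\le\sqrt{\frac kn}\,|n-n'|,$$
and its mean is at most $\sqrt k$. Both expectation bounds therefore carry over.

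**Tails.** Under multinomial sampling, changing one observation changes $k\omega$ by at most $2$. McDiarmid's inequality gives $k\omega\le k\,\mathbb E\omega+\sqrt{2nu}$ with probability at least $1-e^{-u}$. For Poisson sampling, use (11) and Bernstein's bound $\mathbb P(|n'-n|>3\sqrt{nu})\le2e^{-u}$, valid for $u\le n$. ∎

## C Proofs in Section 3

### C.1 Proofs of Theorems 1 and 2

Apply Proposition 4 with $\nu=\hat\mu$, and then Proposition 3 with $A=Te^{T^2}$. This gives
$$W_1(\hat\mu,\mu)\lesssim\int\sigma_T\,d\mu+S/T+T^7e^{8T^2}\omega.$$
Since $\sigma\le T\sigma_T$, Theorem 1 follows.

Now take $\mu=\mu_P$, multiply by $k/n$, and apply Proposition 5. This gives (5) and its high-probability version.

With $T=1$, the right side of (5) is $O(1)$. If $P$ has at most $s$ positive entries, then $K\le s$ and $\sum_i\sqrt{p_i}\le\sqrt s$. Choosing $T^2=1\vee\frac1{36}\log(s/K)$ bounds the right side of (5) by a constant multiple of
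$$\sqrt{\frac sn}\,\Big(\frac1T+\Big(\frac Ks\Big)^{1/4}\Big)\lesssim\sqrt{\frac{s}{n\log(e+s/K)}}.$$
This proves (6). ∎

### C.2 Proof of Theorem 3

The upper bound follows from (6) with $s=k$ and $K\le3n^{1/3}$.

For the lower bound, fix an estimator $\tilde\pi$, and let $R=\sup_Pk\,\mathbb EW_1(\tilde\pi,\pi_P)$. Put $\lambda=\log(e+k^3/n)$. We must show that $nR\gtrsim n\wedge\sqrt{nk/\lambda}$.

**Step 1: removing the normalization.** Consider $(\frac12,\frac12,0,\dots)$ and $(\frac12+\epsilon,\frac12-\epsilon,0,\dots)$ with $\epsilon=1/(4\sqrt n)$. The laws of the samples have Kullback–Leibler divergence at most $1/4$ under either scheme. Le Cam's two-point method gives $R\gtrsim n^{-1/2}$.

Now let $\vartheta\in[0,\infty)^k$ have sum $\Lambda\ge4n$, and put $\mu_\vartheta=\frac1k\sum_i\delta_{\vartheta_i}$. Suppose we observe independent $\mathrm{Poi}(\vartheta_i)$ counts, with total $n^\circ$. Arranged in random order, these observations are the first $n^\circ$ terms of an i.i.d. sequence from $\vartheta/\Lambda$ that is independent of $n^\circ$.

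Let $n'=n$ in the multinomial case, and let $n'$ be an independent $\mathrm{Poi}(n)$ variable in the Poisson case. If $n^\circ\ge n'$, apply $\tilde\pi$ to the first $n'$ terms and dilate the result by $n^\circ$. Otherwise, output $\delta_0$. Call the resulting estimator $\tilde\mu$.

Chebyshev's inequality gives $\mathbb P(n^\circ<n')\le3/\Lambda$, so
$$k\,\mathbb EW_1(\tilde\mu,\mu_\vartheta)\le\Lambda R+\mathbb E|n^\circ-\Lambda|+\Lambda\,\mathbb P(n^\circ<n')\le\Lambda R+\sqrt\Lambda+3.$$
Since $R\gtrsim n^{-1/2}$, under any prior with $\Lambda\ge4n$ and $\mathbb E\Lambda\le6n$ the average risk of $\tilde\mu$ is $O(nR)$.

**Step 2: a product prior.** Let $D$ be the smallest even integer with $D\ge C_1\lambda$, where $C_1\ge e^6$ is a large universal constant. Suppose we are given $q$ intervals of length $b$ with disjoint interiors, each satisfying the hypotheses of Lemma 5 with the same $M$. Suppose also that $m\ge1$ is an integer with $qm\le k-1$ and $m\le2e^\lambda$.

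Draw independent fair bits $v_1,\dots,v_q$. For each $j$, draw $m$ coordinates of $\vartheta$ independently from the prior $\nu_{v_j}$ of the $j$th interval. Set $\vartheta_k=4n$, and set the remaining coordinates to zero.

Let $h_j$ be the test function of the $j$th interval. Let $G_j$ be the sum of $h_j(\vartheta_i)$ over the $m$ coordinates drawn from that interval, so that $k\int h_j\,d\mu_\vartheta=G_j+h_j(4n)$. Every sum $\sum_j\pm h_j$ is 1-Lipschitz. Hence
$$kW_1(\tilde\mu,\mu_\vartheta)\ge\sum_j|\tilde G_j-G_j|,$$
where $\tilde G_j$ is $k\int h_j\,d\tilde\mu-h_j(4n)$ clipped to $[0,mb]$.

Write $\mathbb E_0$ and $\mathbb E_1$ for expectation given $v_j=0$ and $v_j=1$. The two laws of the data are within total variation distance $me^{-D}$, and $G_j=0$ when $v_j=0$. Thus
$$\mathbb E_0|\tilde G_j-G_j|+\mathbb E_1|\tilde G_j-G_j|\ge\mathbb E_1G_j-(\mathbb E_1\tilde G_j-\mathbb E_0\tilde G_j)\ge\frac{c_0mb}{MD}-m^2be^{-D}.$$
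For large $C_1$ we have $mD^2e^{-D}\le c_0$. Since $M\le D/4$, the subtracted term is then at most a quarter of the first. By Step 1, whenever $\mathbb E\Lambda\le6n$,
$$nR\gtrsim\frac{qmb}{M\lambda}.\tag{12}$$

**Step 3: choice of parameters.**

*Case 1: $n\ge k\lambda$.* Put $c=n/k$ and $b=\sqrt{c\lambda}\le c$. Take
$$M=1,\qquad q=(k-1)\wedge\lfloor c/b\rfloor,\qquad m=\lfloor(k-1)/q\rfloor,$$
and place the intervals consecutively in $[c,2c]$. Lemma 5 applies because $b^2=c\lambda\le e^{-6}Dc$. We have $\Lambda\le6n$ and $qm\ge k/4$. Also,
$$m\le1\vee\frac{2kb}c=1\vee2\sqrt{\lambda k^3/n}\le2e^\lambda.$$
So (12) gives $nR\gtrsim kb/\lambda=\sqrt{nk/\lambda}$.

*Case 2: $n<k\lambda$.* Here $k^2\le\lambda e^\lambda$, so $k\le e^\lambda$. Use the single interval $[0,\lambda]$, with
$$m=(k-1)\wedge\lceil n\lambda\rceil,\qquad M=\big\lceil\sqrt{m\lambda/n}\,\big\rceil.$$
Since $\frac12\le m\lambda/n\le2\lambda^2$, we have $M\asymp\sqrt{m\lambda/n}$ and $M\le3\lambda\le D/4$. Lemma 5 applies because $\lambda\le e^{-6}D$. Part (i) of that lemma gives $\mathbb E\Lambda\le4n+3m\lambda/(2M^2)\le6n$. So (12) gives
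$$nR\gtrsim\frac mM\asymp\sqrt{\frac{mn}\lambda}\gtrsim\sqrt{\frac{nk}\lambda}\wedge n.\qquad∎$$

### C.3 Proof of Theorem 4

Take $\mu=\mu_P$, $f=f_\mu$ and $\theta_i=np_i$, and let $g,g_1$ be as in Lemma 4. Then $n(H(P)-\hat H)=k\int g\,d(\hat\mu-\mu)$. It suffices to show that
$$k\,\mathbb E\Big|\int g\,d(\hat\mu-\mu)\Big|\lesssim\frac k{\log k}+\sqrt n\log k.\tag{13}$$
We have $0\le g_1-g\le1$ and $0<g_1''(t)\le2/(1+t)$. Hence, as in Step 3 of Appendix B.3,
$$0\le B(x,t)\triangleq g_1(x)-g_1(t)-g_1'(t)(x-t)\le\frac{2(x-t)^2}{1+t}.\tag{14}$$

**The boundary atom.** Put
$$\beta_1=\mathsf E\big[|g_1(X)-g_1(n)|\,\mathbf 1\{\hat\theta=n\}\big]+2\hat\mu(\{n\}).$$
Since $0\le g_1'(n)\le2$, (14) gives $|g_1(x)-g_1(n)|\le4|x-n|+2(x-n)_+^2/n$. With $n'=\sum_iN_i$, Proposition 1(b) yields
$$k\beta_1\le8(n'-n)_++2(n'-n)_+^2/n+2n'/n.$$
Thus $k\,\mathbb E\beta_1\lesssim\sqrt n$.

**Case 1: $k\le\sqrt n$.** Proposition 1(a) and (14) give $|\int g\,d\hat\mu-\mathsf Eg(X)|\le3+\beta_1$. For $p_i>0$,
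$$0\le g(N_i)-g(\theta_i)-(1+\log p_i)(N_i-\theta_i)\le(N_i-\theta_i)^2/\theta_i,$$
and the right side has mean at most $1$. Under either scheme, the sum of the linear terms is centered, with variance at most
$$n\sum_ip_i(1+\log p_i)^2\lesssim n\log^2k.$$
The last step is Jensen's inequality for the concave function $\log^2(e+x)$. The left side of (13) is therefore $O(k+\sqrt n\log k)$, which proves (13) in this case.

**Case 2: $k>\sqrt n$.** Put $L=2k^{1/12}$ and $\epsilon=(L\omega'+1/L)^{1/2}$. Proposition 5 gives $\mathbb E\omega'\lesssim k^{-1/6}$, so $\mathbb E\epsilon^2\lesssim k^{-1/12}$.

On $\mathcal E_L$ we have $\sqrt X+\sqrt Y\le2\sqrt Y+|X-Y|\le3L|X-Y|$, so $|\sqrt X-\sqrt Y|\ge1/(3L)$. Hence $\mathsf P(\mathcal E_L)\le3L\omega'$. Proposition 2 with $w=1$ gives
$$\|\hat f-f\|_1\le\sqrt{2\chi(\hat f,f)}\lesssim\epsilon.$$
Let $\hat Y\sim\hat f$. Lemma 4 with $T^2=\frac1{48}\log k$ yields
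$$\Big|\int g\,d(\hat\mu-\mu)\Big|\lesssim\frac1{\log k}+k^{1/48}\epsilon+|\mathsf Eg_1(X)-\mathsf Eg_1(Y)|+|\mathsf Eg_1(X)-\mathsf Eg_1(\hat Y)|.\tag{15}$$
The second term has mean $O(k^{-1/48})$. We bound the other two.

*The third term.* Under Poisson sampling, $k$ times this term is $|\sum_i(g_1(N_i)-\mathbb Eg_1(N_i))|$. The Poisson Poincaré inequality states that
$$\operatorname{Var}g_1(N_i)\le\theta_i\,\mathbb E\big(g_1(N_i+1)-g_1(N_i)\big)^2.$$
Since $|g_1'(t)|\le1+\log n+\log(1+t)$, the total variance is $O(n\log^2(en))$. By (11) and the same derivative bound, passing to multinomial sampling changes the sum by $O(\sqrt n\log(en))$ in mean. As $n<k^2$, the contribution to (13) is $O(\sqrt n\log k)$.

*The fourth term.* Couple $Y$ and $\hat Y$ maximally. Given $(X,\hat Y)$, couple $\hat\theta\sim\hat\mu^X$ and $\hat\theta'\sim\hat\mu^{\hat Y}$ maximally. Then $(X,\hat\theta)$ has the law in Proposition 1. Moreover, $\hat\theta'\sim\hat\mu$, and $\hat Y\sim\mathrm{Poi}(\hat\theta')$ given $\hat\theta'$. Let
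$$\mathcal G=\big\{\hat\theta=\hat\theta',\ |X-\hat Y|\le\sqrt{\hat Y}/L\big\},\qquad\eta=\epsilon\wedge1.$$
Note that $1/L\le\eta$. By Lemma 2,
$$\mathsf P(\mathcal G^c)\le1\wedge\Big(\mathsf P(\mathcal E_L)+\|\hat f-f\|_1+\sum_y\hat f(y)\,\mathrm{osc}_{\hat\mu}(y)\Big)\lesssim\eta.$$

Define
$$Z=\frac{X-\hat\theta}{\sqrt{1+\hat\theta}}\,\mathbf 1\{\hat\theta<n\},\qquad Z'=\frac{\hat Y-\hat\theta'}{\sqrt{1+\hat\theta'}}\,\mathbf 1\{\hat\theta'<n\}.$$
Proposition 1(a) gives $\mathsf EZ^2\le\mathsf EZ'^2\le1$. Also, $\mathsf EZ'^4\le3$ and $\mathsf E[(Z-Z')^2\mathbf 1_{\mathcal G}]\le L^{-2}$. By Hölder's inequality,
$$\mathsf E(Z-Z')^2\le2\,\mathsf E[Z'(Z'-Z)]\le\frac2L+2\|Z'\|_4\,\|Z-Z'\|_2\,\mathsf P(\mathcal G^c)^{1/4}\lesssim\eta^{1/4}.$$
Consequently,
$$\mathsf E[(Z^2+Z'^2)\mathbf 1_{\mathcal G^c}]\le2\,\mathsf E(Z-Z')^2+3\,\mathsf E[Z'^2\mathbf 1_{\mathcal G^c}]\lesssim\eta^{1/4}.\tag{16}$$

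Next, the inequality $|\log(a/b)|\le|a-b|/\sqrt{ab}$ gives
$$|g_1'(y)-g_1'(t)|\le2\Big|\log\frac{1+y}{1+t}\Big|\le\frac{2|y-t|}{\sqrt{(1+y)(1+t)}}.$$
So on $\mathcal G\cap\{\hat\theta<n\}$,
$$|B(X,\hat\theta)-B(\hat Y,\hat\theta')|\le B(X,\hat Y)+|g_1'(\hat Y)-g_1'(\hat\theta')|\,|X-\hat Y|\le\frac2{L^2}+\frac{2|Z'|}L.$$
Off $\mathcal G$, use (14) and (16). Together these give
$$\big|\mathsf E[B(X,\hat\theta)\mathbf 1\{\hat\theta<n\}]-\mathsf E[B(\hat Y,\hat\theta')\mathbf 1\{\hat\theta'<n\}]\big|\lesssim\eta^{1/4}.$$

In both expectations the linear part of $B$ has mean zero, and $\hat\theta$ and $\hat\theta'$ have the same law. By (14), the events $\{\hat\theta=n\}$ and $\{\hat\theta'=n\}$ together contribute at most $\beta_1$ to the fourth term of (15). That term is therefore $O(\eta^{1/4}+\beta_1)$.

Finally, $\mathbb E\eta^{1/4}\lesssim k^{-1/96}\lesssim1/\log k$ and $k\,\mathbb E\beta_1\lesssim\sqrt n$. Multiplying (15) by $k$ and taking expectations proves (13). ∎
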